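\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\HD}{\mathit{HD}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{A short proof of the explicit hypergeometric-modularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Grove, Long, and Tu identify certain hypergeometric character sums of length three and four with the Hecke eigenvalues of a cusp form read off from Euler's integral. We give a short proof of their theorem. Modulo $p^2$, the character sum and the eigenvalue are deformations of one sum of binomial coefficients, and the effect of each deformation is found by summing a polynomial of degree at most $2p-2$ over $\F_p$. The proof needs no formal groups, unit roots, partial fractions, or extensions of Galois representations, and it covers the non-ordinary primes.
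\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hypergeometric character sums are traces of Frobenius, so they are expected to be Hecke eigenvalues. General modularity theorems seldom say which eigenform occurs. For a class of data of length three and four, Allen, Grove, Long, and Tu \cite[Theorem 2.1]{HMM1} give an explicit answer: substitute a modular function into the integrand of Euler's formula. Applications appear in \cite{HMM2,Grove,MB}. This paper gives a new proof of their theorem, under its original hypotheses.

The idea can be seen in the example of Ahlgren and Ono \cite{AO}. Let $(x)_k=x(x+1)\cdots(x+k-1)$ and write
\[
F_\eps(t)=\sum_{k\ge0}\frac{(\frac12+\eps)_k^3}{(1+\eps)_k^3}\,t^k=F(t)+\eps G(t)+O(\eps^2).
\]
For $t=-64\eta(2\tau)^{24}/\eta(\tau)^{24}$ and $q=e^{2\pi i\tau}$ one has
\[
\eta(\tau)^4\eta(2\tau)^4\,\frac{dq}q=\Bigl(\frac{t}{-64}\Bigr)^{1/2}\frac{F(t)}{\sqrt{1-t}}\,\frac{dt}t,
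\qquad q=\frac{t}{-64}\,e^{G/F}.
\]
Let $p=2a+1$ be prime. The $p$th coefficient $b_p$ of $\eta(2\tau)^4\eta(4\tau)^4$ is a residue, and we may compute it in the variable $t$. With $[t^a]$ denoting the coefficient of $t^a$,
\[
b_p=(-64)^a\,[t^a]\,\frac{F\,e^{-pG/(2F)}}{\sqrt{1-t}}
\equiv(-64)^a\,[t^a]\,\frac{F_{-p/2}(t)}{\sqrt{1-t}}\pmod{p^2}.
\]
The right side is a finite hypergeometric sum whose index $k$ has been moved to $k-p/2$. By the Gross--Koblitz formula, the character sum is, up to normalization, the same sum with $k$ moved to $k/(1-p)$. Modulo $p$ the summand is a polynomial $Q(k)$ of degree $2p-2$. To first order, the two deformations therefore contribute multiples of $\sum_k Q'(k)$ and $\sum_k (XQ)'(k)$, with $k$ running over $\F_p$. The first sum is zero and the second is the leading coefficient of $Q$. This accounts for the term $p$ in the formula $H_p=b_p+p$ of \cite{AO}.

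The proof in \cite{HMM1} uses an isomorphism of formal groups, Dwork's unit roots, two supercongruences obtained from a partial fraction decomposition, and the extension to $\Q$ and decomposition of Katz's Galois representation. We use none of these. We keep the Gross--Koblitz formula and the bounds of Deligne and Katz, which turn a congruence modulo $p^2$ into an equality. Unit roots exist only at ordinary primes, and both \cite[Theorem 2.3]{HMM1} and the later variant \cite[Theorem 1.1]{HMM3} are stated for such primes. The residue above has no such restriction. We know of no other proof of the general theorem, although particular identities of this kind follow from trace formulas; see \cite{AO,HLLT}.

Several of our steps have precedents. The closest is the work of Chen \cite[Proposition 3.7]{Chen}, who uses the same residue, for the Ap\'ery series, to prove four supercongruences of Rodriguez-Villegas. The change of variable in the second half of Proposition~\ref{prop:hecke} is the one behind the congruences of Stienstra and Beukers \cite{SB,Beukers}. Splitting an index into $p$-adic digits modulo $p^2$ goes back to Dwork \cite{Dwork} and Gessel \cite{Gessel}. Invariance of a truncated sum under a common shift of its parameters is due, in other cases, to Long, Tu, Yui, and Zudilin \cite[Lemma 5]{LTYZ}; see also \cite{Bao}. Our two power sums play the role of the two residue sums in \cite[\S5]{HMM1}.

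\section{Statement of Results}

\subsection{Notation and character sums}
Let $n\in\{3,4\}$. Fix a datum $\HD=\{\{r_1,\dots,r_n\},\{q_1,\dots,q_n\}\}$ of rational numbers with
\begin{equation}\label{eq:datum}
0<r_1\le\dots\le r_{n-1}<1,\quad q_1=\dots=q_{n-1}=1,\quad 0<r_n<q_n\le1,\quad r_2<q_n.
\end{equation}
Let $M$ be their least common denominator, and let $P_M$ be the set of primes $p\equiv1\pmod M$. These primes are odd. We abbreviate
\[
r=r_n,\qquad s=q_n,\qquad r_0=1+r-s\in(0,1),
\]
and put
\[
\gamma=-1+\sum_{i=1}^n(q_i-r_i)=-1+\sum_{i=0}^{n-1}(1-r_i).
\]
Set $\delta=1$ if $\gamma=1$ and $\delta=0$ otherwise. Let $B_\rho(m)=(\rho)_m/m!$ be the coefficient of $t^m$ in $(1-t)^{-\rho}$, with $B_\rho(m)=0$ for $m<0$. It lies in $\Z_p$ whenever $\rho$ does. Define
\[
F(t)=\sum_{k\ge0}B_{r_1}(k)\cdots B_{r_{n-1}}(k)\,t^k,\qquad
g(t)=(1-t)^{-r_0}F(t)=\sum_{m\ge0}g_mt^m.
\]

Let $\fp$ be a prime of $\Z[\zeta_M]$ above $p\in P_M$. For $\rho\in\frac1M\Z$, let $\iota_\fp(\rho)$ be the character of $\F_p^\times$, valued in the $M$th roots of unity, with $\iota_\fp(\rho)(x)\equiv x^{(p-1)\rho}\pmod\fp$. All characters vanish at $0$. Write $R_i=\iota_\fp(r_i)$ and $J(\chi,\chi')=\sum_x\chi(x)\chi'(1-x)$. Following \cite{FLRST}, for $\lambda\in\F_p^\times$ put
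\begin{equation}\label{eq:P}
\PP_1(\lambda)=\ol R_1(1-\lambda),\qquad
\PP_i(\lambda)=\sum_{x\in\F_p^\times}R_i(x)\,\iota_\fp(q_i-r_i)(1-x)\,\PP_{i-1}(\lambda x).
\end{equation}
The character sums attached to $\HD$ are
\[
\PP(\HD;1;\fp)=\PP_n(1),\qquad
H_p(\HD;1;\fp)=\PP_n(1)\Big/\prod_{i=2}^nJ\bigl(R_i,\iota_\fp(q_i-r_i)\bigr).
\]

\subsection{Main results}
We normalize $\tau$ so that $q=e^{2\pi i\tau}$. A modular function is meromorphic and invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$. The form $f$ below has fractional exponents. As in \cite{HMM1}, it is rescaled to a form $f(h\tau)\in S_n(\G_1(L))$ before Hecke operators are applied.

\begin{theorem}[{\cite[Theorem 2.1]{HMM1}}]\label{thm:main}
Let $\HD$ satisfy \eqref{eq:datum} and $\gamma\le1$. Assume the following.
\begin{enumerate}
\item There is a modular function $t=Cq+O(q^2)\in\Z[[q]]$ for which
\begin{equation}\label{eq:f}
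f=(t/C)^{r}(1-t)^{s-r-1}F(t)\,\frac qt\frac{dt}{dq}
\end{equation}
is a congruence holomorphic cusp form of weight $n$, and $T_pf=\tilde b_pf$ with $\tilde b_p\in\Z$ for all $p\in P_M$.
\item For all $\fp$ above $p\in P_M$, the number
\[
S_\fp=(-1)^{n-1}R_n(C)^{-1}\prod_{i=2}^{n-1}R_i(-1)\cdot\PP(\HD;1;\fp)
\]
lies in $\Z$.
\end{enumerate}
Then the Hecke module generated by $f$ contains a normalized eigenform $f^\sharp$ with $a_p(f^\sharp)=\tilde b_p$ for all $p\in P_M$. For $p\ge29$ in $P_M$,
\begin{equation}\label{eq:main}
\begin{split}
a_p(f^\sharp)&=S_\fp-\delta\,\psi(p)\,p\\
&=-R_n(C)^{-1}J\bigl(R_n,\iota_\fp(s-r)\bigr)H_p(\HD;1;\fp)-\delta\,\psi(p)\,p,
\end{split}
\end{equation}
where, if $\gamma=1$, we have $\psi(p)=\pm1$ and
\begin{equation}\label{eq:psi}
\psi(p)\equiv\Psi_p:=(-1)^{n-1}C^{(p-1)r}\frac{\G_p(s-r)}{\G_p(r_1)\cdots\G_p(r_{n-1})}\pmod p.
\end{equation}
\end{theorem}

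Here $\G_p$ is Morita's gamma function. The two lines of \eqref{eq:main} agree because $J(R_i,\ol R_i)=-R_i(-1)$. The factor $R_n(C)^{-1}$ in (2) presupposes that no $p\in P_M$ divides $C$.

Given $p\in P_M$, we always write
\[
N=p-1,\qquad a=Nr,
\]
and we let $\omega$ be the Teichm\"uller character. We embed $\Z[\zeta_M]$ in $\Z_p$ by completing at $\ol\fp$, so that $\iota_\fp(\rho)=\omega^{-N\rho}$. Theorem~\ref{thm:main} will follow from a congruence that does not need hypothesis (2).

\begin{theorem}\label{thm:super}
Assume \eqref{eq:datum}, $\gamma\le1$, and hypothesis \textup{(1)}. For every $p\in P_M$ not dividing $C$,
\[
S_\fp\equiv\tilde b_p+\delta\,\Psi_p\,p\pmod{p^2}.
\]
\end{theorem}

We prepare the two sides of this congruence in \S\ref{sec:modular} and \S\ref{sec:sums}, prove it in \S\ref{sec:super}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\subsection{Morita's gamma function and Gauss sums}
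The function $\G_p:\Z_p\to\Z_p^\times$ is continuous, has $\G_p(1)=-1$, and satisfies \cite[Chapter 7]{Robert}
\begin{equation}\label{eq:gamma}
\G_p(x+1)=-x^*\,\G_p(x),\qquad \G_p(x)\G_p(1-x)=(-1)^{x_0}.
\end{equation}
Here $x^*=x$ if $x$ is a unit and $x^*=1$ otherwise, and $x_0\in\{1,\dots,p\}$ is congruent to $x$. If $x\equiv x'\pmod p$, then $\G_p(x)\equiv\G_p(x')\pmod p$, and
\begin{equation}\label{eq:local}
\frac{\G_p(x+\eps)}{\G_p(x)}\equiv\frac{\G_p(x'+\eps)}{\G_p(x')}\pmod{p^2}\qquad(\eps\in p\Z_p).
\end{equation}
Indeed, for $\eps=p$ the left side is minus the product of the units $u$ among $x,\dots,x+p-1$. Replacing $x$ by $x'$ multiplies it by $1+(x'-x)\sum u^{-1}\equiv1$ modulo $p^2$. Iteration and continuity give \eqref{eq:local}.

Let $\g(\chi)=\sum_x\chi(x)\zeta_p^x$. The Gross--Koblitz formula \cite{GK} says that, for a suitable root $\pi$ of $\pi^N=-p$,
\begin{equation}\label{eq:GK}
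\g(\omega^{-Nx})=-\pi^{Nx}\,\G_p(x)\qquad(0\le x<1,\ Nx\in\Z).
\end{equation}
For $-1<x<0$ we apply it to $x+1$, and by \eqref{eq:gamma} the right side gains a factor $px$.

\section{Modular forms and the mirror map}\label{sec:modular}

We assume hypothesis (1) from now on.

\subsection{The coordinate $q$}
Define $F_\eps$ and $G\in t\Q[[t]]$ by
\[
F_\eps(t)=\sum_{k\ge0}\ \prod_{i=1}^{n-1}\frac{(r_i+\eps)_k}{(1+\eps)_k}\ t^k=F(t)+\eps G(t)+O(\eps^2).
\]
Let $\mathcal L=\theta^{n-1}-t(\theta+r_1)\cdots(\theta+r_{n-1})$, where $\theta=t\,d/dt$. Since $\mathcal L(t^\eps F_\eps)=\eps^{n-1}t^\eps$, the operator $\mathcal L$ kills $F$ and $F\log t+G$. The next lemma is a standard argument (compare \cite[\S5.4]{Zagier}), adapted to our hypothesis.

\begin{lemma}\label{lem:mirror}
For $0\le j\le n-2$ and large $\operatorname{Im}\tau$, the function $\tau^jF(t(\tau))$ is killed by $\mathcal L$. Moreover, $q=(t/C)\exp(G/F)$.
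\end{lemma}

\begin{proof}
Choose a subgroup $\G$ of finite index in $\mathrm{SL}_2(\Z)$ for which $t$ and $f$ are both modular. Viewed as an operator in $\tau$, $\mathcal L$ is $\G$-invariant. Put $Y=F(t(\tau))$. By \eqref{eq:f}, $Y^M$ extends to a meromorphic modular form $\Phi$ of weight $M(n-2)$ on $\G$.

If $y$ is a local branch of $\Phi^{1/M}$, then $\mathcal Ly/y$ is a differential polynomial in $y'/y=\Phi'/(M\Phi)$. It is therefore a single meromorphic function on the upper half-plane, independent of the branch. It vanishes because $\mathcal LY=0$. So every branch is a solution.

If $\sigma\in\G$ has bottom row $(c,1)$, then $(c\tau+1)^{n-2}Y(\tau)=y(\sigma\tau)$ for some branch $y$, and this is again a solution. Infinitely many $c$ occur, which gives the first claim.

In particular $F\log q$ is a solution. Hence so is $F\log(Cq/t)-G$, which is a power series in $t$ without constant term. Such a series is zero, since $\mathcal L(t^k+\cdots)=k^{n-1}t^k+\cdots$.
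\end{proof}

\subsection{Hecke operators}\label{ss:hecke}
The operators $T_m$ and $\langle d\rangle$ on $S_n(\G_1(L))$ commute. So the space they generate from $f(h\tau)$ contains a common eigenvector $f^\sharp$. Its $m$th coefficient is $a_1(T_mf^\sharp)$, so $a_1(f^\sharp)\ne0$ and we may normalize it. For $p\in P_M$ the operator $T_p$ acts on this whole space by $\tilde b_p$. Thus $a_p(f^\sharp)=\tilde b_p$. Deligne's theorem \cite{WeilI}, together with \cite{Li} if $p\mid L$, gives
\begin{equation}\label{eq:deligne}
|\tilde b_p|\le2p^{(n-1)/2}.
\end{equation}

Write $f=\sum_{x\in r+\Z}b(x)q^x$, so that $b(r)=1$ and $b(x)=0$ for $x<0$. Let $p\in P_M$ with $p\nmid C$. By \eqref{eq:f}, every $b(x)$ is a $p$-integral rational number. The diamond operators preserve this property \cite[\S12.3]{DI}. Now $T_p=U_p+p^{n-1}V_p\langle p\rangle$, where $U_p$ keeps every $p$th coefficient, $V_p$ replaces $q$ by $q^p$, and the second term is absent if $p\mid L$. As $n\ge3$, we obtain
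\begin{equation}\label{eq:hecke}
b(px)\equiv\tilde b_p\,b(x)\pmod{p^2}\qquad(x\in r+\Z).
\end{equation}

\section{Hypergeometric character sums}\label{sec:sums}

In this section and the next, fix $\fp$ above $p\in P_M$ with $p\nmid C$. For $N\rho\in\Z$ and $m\in\Z$, put
\[
J_\rho(m)=-J(\omega^{-m},\omega^{N\rho})\in\Z_p.
\]

\begin{lemma}\label{lem:fourier}
We have
\[
S_\fp=\frac{\omega(C)^a}{1-p}\sum_{k=0}^{N-1}J_{r_0}(a-k)\prod_{i=1}^{n-1}J_{r_i}(k).
\]
\end{lemma}

\begin{proof}
Fourier inversion on $\F_p^\times$ gives $\PP_1(\lambda)=\frac1{1-p}\sum_kJ_{r_1}(k)\omega^k(\lambda)$. The $i$th step of \eqref{eq:P} multiplies $\omega^k(\lambda)$ by $J(\omega^kR_i,\iota_\fp(q_i-r_i))$. For $i<n$, the substitution $x\mapsto1/x$ shows that this is $-R_i(-1)J_{r_i}(k)$. For $i=n$ it is $-J_{r_0}(a-k)$. Finally, $R_n(C)^{-1}=\omega(C)^a$.
\end{proof}

\begin{lemma}\label{lem:bound}
As a complex number, $|S_\fp|\le(n-1)p^{(n-1)/2}$.
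\end{lemma}

\begin{proof}
The characters $R_1,\dots,R_{n-1}$ are nontrivial. By Katz \cite[Theorem 8.4.2]{Katz}, $\pm\PP_{n-1}$ is then the trace function of a lisse sheaf on $\mathbb A^1\setminus\{0,1\}$ that has rank $n-1$ and is tame, geometrically irreducible, and pure of weight $n-2$. These properties survive the twist by $R_n(x)\,\iota_\fp(s-r)(1-x)$. So the twisted sheaf has $H^0_c=H^2_c=0$, and $\dim H^1_c=n-1$ by the Euler characteristic formula. The trace of Frobenius on $H^1_c$ is $\pm\PP_n(1)$, and its eigenvalues have absolute value at most $p^{(n-1)/2}$ by \cite[Th\'eor\`eme 3.3.1]{WeilII}.
\end{proof}

\section{Supercongruences}\label{sec:super}

\subsection{Deformed binomial coefficients}
Let $0<\rho<1$ with $N\rho\in\Z$, and put $d=N(1-\rho)$. Then $\rho+N\rho=p\rho$ and $\rho\equiv1+d\pmod p$. Set
\[
\kappa_\rho(x)=\frac{\G_p(\rho+x)\G_p(1)}{\G_p(\rho)\G_p(1+x)},\qquad
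Q_\rho(X)=\frac{(1+X)_d}{d!}\in\Z_p[X].
\]
For an integer $m$ with $-d<m\le N$ and for $\eps\in p\Z_p$, define
\[
B_\rho(m,\eps)=\kappa_\rho(\eps)\,\frac{(\rho+\eps)_m}{(1+\eps)_m}.
\]
For $m<0$ the fraction means $\prod_{i=m}^{-1}(1+\eps+i)/(\rho+\eps+i)$. In both cases its denominator is a unit.

\begin{lemma}\label{lem:binomial}
With $m$ and $\eps$ as above, the following hold.
\begin{enumerate}
\item[(a)] $B_\rho(m,\eps)\equiv B_\rho(m)+\eps\,Q_\rho'(m)\pmod{p^2}$ and $B_\rho(m)\equiv Q_\rho(m)\pmod p$. If $m>N\rho$, then $p$ divides $Q_\rho(m)$ and $B_\rho(m,\eps)$.
\item[(b)] $B_\rho(m+pj)=B_\rho(j)\,B_\rho(m,pj)$ for all integers $j\ge0$.
\item[(c)] $J_\rho(m)=B_\rho\bigl(m,\frac{pm}{1-p}\bigr)$ if $m<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:local}, we may replace $\rho$ by $1+d$ in $\kappa_\rho(\eps)$ modulo $p^2$. This gives $\kappa_\rho(\eps)\equiv Q_\rho(\eps)$. So $B_\rho(m,\eps)$ is congruent modulo $p^2$ to the value at $\eps$ of
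\[
Q_\rho(X)\,\frac{(\rho+X)_m}{(1+X)_m}\in\Z_p[[X]].
\]
This series has constant term $B_\rho(m)$. Its reduction modulo $p$ is $Q_\rho(X+m)$, because $Q_\rho(X+1)/Q_\rho(X)=(\rho+X)/(1+X)$ in $\F_p(X)$. Both congruences follow. If $m>N\rho$, then $p$ is one of the factors of $(1+m)_d$.

(b) The multiples of $p$ among the factors of $(\rho)_{pj}$ have product $p^j(\rho)_j$, and those of $(1)_{pj}$ have product $p^jj!$. By \eqref{eq:gamma}, the remaining factors have quotient $\kappa_\rho(pj)$. This is the case $m=0$. The other cases follow from $(l+1)B_\rho(l+1)=(\rho+l)B_\rho(l)$, which holds for all $l\in\Z$.

(c) Put $y=m/(1-p)$, so that $m+py=y$. Applying \eqref{eq:gamma} $|m|$ times and collecting the one possible multiple of $p$, we get
\begin{equation}\label{eq:three}
B_\rho(m,py)=\kappa_\rho(y)\cdot
\begin{cases}
py&\text{if }m<0,\\
1&\text{if }0\le m\le N\rho,\\
p(\rho+y)&\text{if }m>N\rho.
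\end{cases}
\end{equation}
On the other hand, the substitution $x\mapsto x/(x-1)$ gives
\[
J_\rho(m)=-(-1)^mJ(\omega^{-m},\omega^{m-N\rho})
=-(-1)^m\frac{\g(\omega^{Ny})\,\g(\omega^{-N(\rho+y)})}{\g(\omega^{-N\rho})}.
\]
By \eqref{eq:GK}, this is $(-1)^m\G_p(-y)\G_p(\rho+y)/\G_p(\rho)$ times $-py$, $1$, or $p(\rho+y)$ in the same three ranges. Since $y\equiv m\pmod p$, the reflection formula gives $(-1)^m\G_p(-y)=\pm\G_p(1)/\G_p(1+y)$, with the minus sign exactly when $m<0$. The result is \eqref{eq:three}.
\end{proof}

\subsection{Two power sums}
Put $d_i=N(1-r_i)$ and $K=Nr_2$. For $0\le k\le K$, the hypothesis $r_2<s$ gives $-d_0<a-k<N$. We may therefore define
\[
W(k,\eps)=B_{r_0}(a-k,\,-pr-\eps)\prod_{i=1}^{n-1}B_{r_i}(k,\eps),\qquad
\mu=\sum_{k=0}^KW(k,0).
\]
Larger indices will not contribute, since Lemma~\ref{lem:binomial}(a) gives
\begin{equation}\label{eq:tail}
B_{r_1}(k,\eps)B_{r_2}(k,\eps)\equiv0\pmod{p^2}\qquad(K<k\le N).
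\end{equation}

\begin{proposition}\label{prop:sums}
For every $\eps\in p\Z_p$,
\begin{equation}\label{eq:shift}
\sum_{k=0}^KW(k,\eps)\equiv\mu\pmod{p^2}.
\end{equation}
Moreover, $S_\fp\equiv\omega(C)^a\mu+\delta\,\Psi_p\,p\pmod{p^2}$.
\end{proposition}

\begin{proof}
Let $Q(X)=Q_{r_0}(a-X)\prod_{i=1}^{n-1}Q_{r_i}(X)$. Its degree is $d_0+\dots+d_{n-1}=N(\gamma+1)\le2N$. Let $c$ be its coefficient of $X^{2N}$. By Lemma~\ref{lem:binomial}(a) and the product rule,
\begin{equation}\label{eq:taylor}
W(k,\eps)\equiv W(k,0)+\eps\,Q'(k)\pmod{p^2},\qquad W(k,0)\equiv Q(k)\pmod p.
\end{equation}
Modulo $p$, each $k$ with $K<k\le N$ is a root of both $Q_{r_1}$ and $Q_{r_2}$, hence of $Q$ and $Q'$. So the sums below may be extended over all of $\F_p$. Now $\sum_{k\in\F_p}k^i$ is $-1$ if $i$ is a positive multiple of $N$, and is $0$ otherwise. In a derivative, the coefficient of $X^N$ is divisible by $p$. Therefore
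\begin{equation}\label{eq:power}
\sum_{k=0}^KQ'(k)\equiv0,\qquad \sum_{k=0}^K(XQ)'(k)\equiv-(2N+1)c\equiv c\pmod p.
\end{equation}
The first congruence and \eqref{eq:taylor} prove \eqref{eq:shift}.

Next, insert Lemma~\ref{lem:binomial}(c) into Lemma~\ref{lem:fourier}, using \eqref{eq:tail} and $pa/(1-p)=-pr$. Then \eqref{eq:taylor} and \eqref{eq:power} give
\[
\frac{S_\fp}{\omega(C)^a}\equiv\frac1{1-p}\sum_{k=0}^KW\Bigl(k,\frac{pk}{1-p}\Bigr)
\equiv\mu+p\sum_{k=0}^K\bigl(Q(k)+kQ'(k)\bigr)\equiv\mu+pc\pmod{p^2}.
\]
If $\gamma<1$, then $c=0$. If $\gamma=1$, then $c=(-1)^{d_0}/(d_0!\cdots d_{n-1}!)$ and $\sum d_i$ is even. We have $\G_p(r_i)\equiv\G_p(1+d_i)=(-1)^{1+d_i}d_i!\pmod p$ for $0\le i<n$, and $\G_p(r_0)\G_p(s-r)=(-1)^{1+d_0}$. Hence $\omega(C)^ac\equiv\Psi_p\pmod p$.
\end{proof}

\subsection{The Hecke eigenvalue}
Together with Proposition~\ref{prop:sums}, the next result proves Theorem~\ref{thm:super}.

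\begin{proposition}\label{prop:hecke}
We have $\tilde b_p\equiv\omega(C)^a\mu\pmod{p^2}$.
\end{proposition}

\begin{proof}
Let $z=t/C\in q+q^2\Z_p[[q]]$, and let $\CT$ denote the constant term in $q$. We have $f\,dq/q=z^rg(t)\,dt/t$, and a residue does not depend on the coordinate. Thus
\begin{equation}\label{eq:residue}
\CT(\phi f)=[t^0]\bigl(\phi\,z^rg(t)\bigr)\qquad\text{for }\phi\in q^{-r}\Q((q)).
\end{equation}

First take $\phi=q^{-pr}$. By \eqref{eq:hecke} and Lemma~\ref{lem:mirror},
\[
\tilde b_p\equiv b(pr)=C^a\,[t^a]\,(1-t)^{-r_0}F\exp(-prG/F)\pmod{p^2}.
\]
For $k<p$, the coefficient of $t^k$ in $F_\eps$ lies in $\Z_p[[\eps]]$. As $p$ is odd, it follows that
\[
F\exp(-prG/F)\equiv F-prG\equiv F_{-pr}\pmod{p^2,\,t^p}.
\]
Put $u=\prod_{i=1}^{n-1}\kappa_{r_i}(-pr)^{-1}$, so that $u\equiv1\pmod p$. By \eqref{eq:tail} and \eqref{eq:shift},
\[
[t^a]\,(1-t)^{-r_0}F_{-pr}\equiv u\sum_{k=0}^KW(k,-pr)\equiv u\mu\pmod{p^2}.
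\]
Since $a<p$, we conclude that $\tilde b_p\equiv uC^a\mu\pmod{p^2}$ and $g_a\equiv\mu\pmod p$. If $p\mid\mu$, the proof is complete.

Now suppose that $p\nmid\mu$, so that $g_a$ is a unit. The quotient $z(q)^p/z(q^p)$ lies in $1+pq\Z_p[[q]]$, so its $(-pr)$th power is $1$ modulo $p^2$. With \eqref{eq:hecke}, this gives
\[
\CT\bigl(z^{-p^2r}f\bigr)\equiv\CT\bigl(z(q^p)^{-pr}f\bigr)\equiv\tilde b_p\CT\bigl(z^{-pr}f\bigr)\pmod{p^2}.
\]
By \eqref{eq:residue}, the first and last constant terms are $C^{a+pa}g_{a+pa}$ and $C^ag_a$. As $C^p\equiv\omega(C)\pmod{p^2}$, we get
\begin{equation}\label{eq:ordinary}
\omega(C)^a\,g_{a+pa}\equiv\tilde b_p\,g_a\pmod{p^2}.
\end{equation}
In the sum $g_{a+pa}=\sum_lB_{r_0}(a+pa-l)\prod_{i=1}^{n-1}B_{r_i}(l)$, write $l=k+pj$ with $0\le k\le N$. Only $0\le j\le a$ can contribute, and $p(a-j)\equiv-pr-pj\pmod{p^2}$. So Lemma~\ref{lem:binomial}(a),(b), with \eqref{eq:tail} and \eqref{eq:shift}, gives
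\[
g_{a+pa}\equiv\sum_{j=0}^aB_{r_0}(a-j)\prod_{i=1}^{n-1}B_{r_i}(j)\ \sum_{k=0}^KW(k,pj)\equiv g_a\,\mu\pmod{p^2}.
\]
Substitute this into \eqref{eq:ordinary} and cancel $g_a$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From congruence to equality}
The eigenform $f^\sharp$ was constructed in \S\ref{ss:hecke}. The numbers $S_\fp$, for $\fp$ above a given $p\in P_M$, are Galois conjugate. By (2) they are one and the same integer. So Theorem~\ref{thm:super} shows that
\[
e_p=(S_\fp-\tilde b_p)/p
\]
is an integer congruent to $\delta\,\Psi_p$ modulo $p$. By \eqref{eq:deligne} and Lemma~\ref{lem:bound},
\begin{equation}\label{eq:small}
|e_p|\le(n+1)p^{(n-3)/2}\le5\sqrt p,\qquad\text{and}\quad 5\sqrt p<p-1\ \text{ for }p\ge29.
\end{equation}
If $\gamma<1$, this forces $e_p=0$ for $p\ge29$, and for $p\ge5$ when $n=3$. If $\gamma=1$, put $\psi(p)=e_p$. This proves \eqref{eq:main} and \eqref{eq:psi}.

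\subsection{The sign}
Let $\gamma=1$. It remains to show that $e_p=\pm1$ for $p\ge29$. We first find the shape of the datum.

\begin{lemma}\label{lem:shape}
Under the hypotheses of Theorem~\ref{thm:main}, if $\gamma=1$, then $n=4$, $r_1+r_3=1$, and $r_2=s-r=\frac12$.
\end{lemma}

\begin{proof}
Suppose that $n=3$. Then $s-r=r_1+r_2$, and we can evaluate the character sum, as in Greene's analogue of Saalsch\"utz's theorem \cite{Greene}. By \eqref{eq:P},
\[
\PP_3(1)=\sum_{x,y}R_3(y)R_1(u)R_2(-v),\qquad u=\frac{1-y}{1-xy},\quad v=\frac{x(1-y)}{x-1},
\]
where $x,y,xy\ne0,1$. The inverse substitution is $y=(1-u)(1-v)$, $x=v/(u(v-1))$, and $(u,v)$ runs over the pairs with $u,v\ne0,1$ and $(1-u)(1-v)\ne1$. Hence
\[
\PP_3(1)=R_2(-1)J(R_1,R_3)J(R_2,R_3)-J(R_1R_2,\ol R_2).
\]
Since $r+r_1+r_2=s\le1$, all three Jacobi sums have absolute value $\sqrt p$. So $S_\fp=\xi+\nu$, with $\xi,\nu\in\Z[\zeta_M]$, $|\xi|=p$, and $|\nu|=\sqrt p$.

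Put $w=\nu+\ol\nu$. As $S_\fp\in\Z$, the equation $|S_\fp-\nu|^2=p^2$ reads $S_\fp(S_\fp-w)=p(p-1)$. In particular $w\in\Z$. The factors $S_\fp=\xi+\nu$ and $S_\fp-w=\xi-\ol\nu$ have absolute value less than $2p$. So one of them is $\pm p$, and $w=\pm1$. Thus $1-4p=(\nu-\ol\nu)^2$ is a square in $\Q(\zeta_M)$ for every $p\in P_M$. Take a prime $\ell\nmid2M$ and, by Dirichlet's theorem, a prime $p\in P_M$ with $4p\equiv1+\ell\pmod{\ell^2}$. Then $\ell$ ramifies in $\Q(\sqrt{1-4p})$ but not in $\Q(\zeta_M)$, a contradiction.

So $n=4$. Locally in $t$, the functions $\sqrt F$ and $\tau\sqrt F$ solve an equation $y''+\varphi_1y'+\varphi_0y=0$. By Lemma~\ref{lem:mirror}, its symmetric square
\[
y'''+3\varphi_1y''+(2\varphi_1^2+\varphi_1'+4\varphi_0)y'+(4\varphi_0\varphi_1+2\varphi_0')y=0
\]
is the monic form of $\mathcal Ly=0$. Comparing coefficients shows that the second-order equation is Fuchsian over $\mathbb C(t)$. Hence the three exponents of $\mathcal L$ at any point form an arithmetic progression. At $t=1$ they are $0$, $1$, and $2-r_1-r_2-r_3$, and at $t=\infty$ they are $r_1,r_2,r_3$ \cite[\S2]{BH}. The third exponent at $1$ lies strictly between $-1$ and $2$, so it is $\frac12$. It follows that $r_2=\frac12$ and $r_1+r_3=1$. Then $\gamma=1$ gives $s-r=\frac12$.
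\end{proof}

By Lemma~\ref{lem:shape} and the reflection formula,
\begin{equation}\label{eq:sign}
e_p\equiv\Psi_p=(-1)^{(p-1)r_1}C^{(p-1)r}\pmod p.
\end{equation}
In particular $p\mid e_p^M-1$. So by \eqref{eq:small}, a prime $p\le X$ with $e_p\ne\pm1$ divides $k^M-1$ for some integer $k$ with $2\le|k|\le5\sqrt X$. There are only $O(\sqrt X\log X)$ such primes. All other $p\in P_M$ satisfy
\begin{equation}\label{eq:split}
C^{2(p-1)r}\equiv1\pmod p,
\end{equation}
which says that $p$ splits completely in the splitting field $E\supseteq\Q(\zeta_M)$ of $x^M-C^{2Mr}$. The primes that split completely in a Galois number field have density equal to the reciprocal of its degree. Hence $E=\Q(\zeta_M)$, and \eqref{eq:split} holds for every $p\in P_M$. Now \eqref{eq:sign} gives $e_p\equiv\pm1\pmod p$, and \eqref{eq:small} gives $e_p=\pm1$ for $p\ge29$. This completes the proof of Theorem~\ref{thm:main}.\qed

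\begin{remark}
The proof shows that $\psi(p)=R_1(-1)R_n(C)$, which is the value at Frobenius of a character of $\mathrm{Gal}(\ol\Q/\Q(\zeta_M))$ of order at most two. Also, $S_\fp$ is the trace of Frobenius on a twist of Katz's representation. The primes above $P_M$ have density one in $\Q(\zeta_M)$. So Chebotarev's theorem turns \eqref{eq:main} into the identity of virtual Galois representations stated after Theorem 2.1 in \cite{HMM1}.
\end{remark}

\end{document}
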